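\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cS}{\mathcal S}
\newcommand{\om}{\omega}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

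\title[The structure of homogeneous LCK manifolds]{The structure of homogeneous locally conformally K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Compact homogeneous locally conformally K\"ahler manifolds are known to be Vaisman. We determine the structure of a homogeneous locally conformally K\"ahler manifold $G/H$ for an arbitrary Lie group $G$, obtaining the analogue of the Dorfmeister--Nakajima theorem. In the non-K\"ahler case the universal cover fibres over a homogeneous bounded domain. Up to a factor $\C^k$, the fibre is a point, a punctured cone over a flag manifold, the universal cover of $\C^m\setminus\R^m$, or the exterior of a ball in its Siegel realization. We also describe the metrics. In particular, for reductive $G$ they are Vaisman unless the Lie algebra of $G$ is $\R\oplus\mathfrak{su}(k,1)$.
\end{abstract}

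\maketitle

\section{Introduction}

A Hermitian manifold of complex dimension at least $2$ is locally conformally K\"ahler (LCK) if its fundamental form satisfies $d\om=-\theta\wedge\om$ for a closed $1$-form $\theta$, the Lee form. It is Vaisman if $\theta$ is parallel, and homogeneous if a connected Lie group $G$ acts transitively by holomorphic isometries. Many of the basic compact examples have homogeneous universal covers. Among them are the standard Hopf manifolds and the Kodaira surfaces, which are Vaisman, and the Inoue surfaces with Tricerri's metrics \cite{tr} and the LCK Oeljeklaus--Toma manifolds \cite{ot}, which are not.

The case $\theta=0$ is the subject of the fundamental conjecture of Vinberg and Gindikin, proved by Dorfmeister and Nakajima \cite{dn}. A simply connected homogeneous K\"ahler manifold fibres over a homogeneous bounded domain $D$, and is biholomorphic to the product of $D$, some $\C^k$ and a flag manifold.

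For $\theta\neq0$, Moroianu and Ornea \cite{mo} pointed out that no structure theorem was available even in the compact case. They showed that a compact homogeneous LCK manifold is Vaisman when the center of $G$ has dimension $2$. This hypothesis was removed by Gauduchon, Moroianu and Ornea \cite{gmo} and by Hasegawa and Kamishima \cite{hk}; see also \cite{ov}. Alekseevsky, Cort\'es, Hasegawa and Kamishima \cite{achk} extended the result to reductive groups under a compactness assumption on the normalizer of the isotropy group, and found non-Vaisman metrics on $\R\times \mathrm{SL}(2,\R)$. There are also classifications for Vaisman manifolds of unimodular groups \cite{ahk}, for nilpotent groups \cite{sa}, for certain unimodular meta-abelian groups \cite{ka}, and for four-dimensional solvable groups \cite{ao}. Each of these results restricts the group, the dimension or the metric.

In this paper we impose no such restriction. We prove (Theorem \ref{complex}) that a simply connected homogeneous LCK manifold with $\theta\ne0$ is biholomorphic to the product of some $\C^k$ with one of the following:
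\begin{itemize}
\item[(I)] a homogeneous bounded domain $D$;
\item[(II)] $D\times\mathcal L^\times$, where $\mathcal L^\times$ is the complement of the zero section in a negative line bundle over a flag manifold;
\item[(III)] the universal cover of $D\times(\C^m\setminus\R^m)$, $m\ge2$;
\item[(IV)] $\{(p,\zeta,u)\in D\times\C^m\times\C:\ \im u<\psi_p(\zeta)\}$, $m\geq1$, where each $\psi_p$ is a real quadratic form with positive definite Hermitian part.
\end{itemize}
Here $D$ may be a point. Every $D$ occurs with every one of these fibres. Types (III) and (IV) have no counterpart among homogeneous K\"ahler or Vaisman manifolds.

We also describe the metric (Theorem \ref{metric}). Write $\theta=d\log F$, so that $F\om$ is K\"ahler. Unless $F$ is pluriharmonic, the manifold is a bundle of flat vector spaces over a homogeneous manifold on which $dd^cF$ is definite. On this base, $F$ is a K\"ahler potential up to a constant factor, apart from three exceptional families. For reductive groups this settles the case left open in \cite{achk}.

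The proof is organized as follows. We subtract from $F\om$ as large a multiple of $\pm dd^cF$ as positivity allows. The kernel of the resulting form contains a two-dimensional subalgebra, whose eigenvalues on the whole Lie algebra of $G$ can be computed. From this we deduce that $dd^cF$ is semi-definite and that, if it is non-zero, its kernel comes from an abelian ideal. Once this ideal is removed, the manifold either carries a Vaisman metric or covers a domain of Siegel type over a cone which need not be convex. The possible cones are then determined by convexity arguments in Lorentzian signature. The use of two-dimensional subalgebras and of idempotents is borrowed from the theory of K\"ahler algebras and homogeneous cones \cite{gpv,vi}. The theorem of \cite{dn} is needed only in the Vaisman case.

\section{Preliminaries}

We put $d^cF=-dF\circ J$, and call a real $(1,1)$-form $\beta$ positive if $\beta(x,Jx)>0$ for $x\neq0$. The \emph{weights} of a real endomorphism $Z$ are the real parts of its eigenvalues. The weight spaces are the corresponding sums of generalized eigenspaces. For $r>0$ we write $r^Z=\exp((\log r)Z)$.

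Two standard facts will be used freely. The first is Jacobson's lemma: a commutator $[X,Y]$ of matrices which commutes with $X$ is nilpotent. The second is that the linear automorphisms of an open convex cone without lines preserve a complete Riemannian metric \cite{vi}. Hence their stabilizers are compact, and an open orbit of a group of such automorphisms is the whole cone.

The next lemma is a version of a classical result on symplectic representations, see \cite{gpv}. We prove it in the form we need.

\begin{lemma}\label{sym}
Let $\beta$ be a positive $(1,1)$-form on a complex vector space $(Q,J)$, and let $P=\{x+iJx\}\subset Q^\C$. Let $Z,N$ be real endomorphisms with $[Z,N]=\lambda N$, $\lambda\in\{0,1\}$. Suppose that $N$ and $Z-\frac c2$ belong to $\mathfrak{sp}(Q,\beta)$ for some $c\in\R$, and that $(Z-iN)P\subset P$.
\begin{itemize}
\item[(i)] If $\lambda=0$, then $N$ and $Z-\frac c2$ are skew-Hermitian.
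\item[(ii)] If $\lambda=1$, then $Q=Q_-\oplus Q_\circ\oplus Q_+$, where $Z$ has weights $\frac{c-1}2,\frac c2,\frac{c+1}2$ respectively. The map $N:Q_-\to Q_+$ is bijective, $\beta(x,Nx)>0$ for $x\in Q_-\setminus\{0\}$, and $\exp(-iN)P=Q_-^\C\oplus P'$ with $P'\oplus\overline{P'}=Q_\circ^\C$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $c=0$. The Lagrangian subspaces of $Q^\C$ on which $i\beta(\xi,\bar\xi)$ is positive form a bounded domain, which contains $P$. If $\lambda=0$, then $x+iy\mapsto\exp((x+iy)N)P=\exp(xN+yZ)P$ is an entire curve in this domain. It is therefore constant, which proves (i).

If $\lambda=1$, then $N$ raises weights by $1$. The Lagrangian $P_0=\exp(-iN)P$ is $Z$-stable, and $h(\xi,\eta)=i\beta(\exp(2iN)\xi,\bar\eta)$ is positive on it. Since $\beta$ pairs opposite weights, the weights of $P_0$ are of the form $-k/2$ with $k\geq0$ an integer. Being Lagrangian, $P_0$ then contains all vectors of negative weight.

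Let $x\ne0$ be real of weight $-k/2<0$. Then $h(x,x)=2^kB/k!$, where $B=|\beta(N^kx,x)|$. For $k=2$ we have $B=0$, which is impossible. For $k\ge3$ we have $Nx\in P_0$ and
\[
|h(x,Nx)|=\frac{2^{k-1}B}{(k-1)!},\qquad h(Nx,Nx)=\frac{2^{k-2}B}{(k-2)!},
\]
contradicting the Cauchy--Schwarz inequality. So $k=1$ and $h(x,x)=2\beta(x,Nx)$, and (ii) follows.
\end{proof}

\begin{lemma}\label{bar}
Let a connected Lie group act affinely and transitively on an open subset $O$ of an affine space. Let $\psi$ be a function on the universal cover of $O$ whose Hessian is invariant and positive definite. Then $O$ is convex and $\psi\to+\infty$ at its boundary. If $v$ is a constant vector such that $d\psi(v)$ is bounded above, then $O+\R_+v\subset O$.

The same holds if the Hessian is positive semi-definite and its kernel is a fixed line $\ell$ with $O+\ell=O$.
\end{lemma}

\begin{proof}
By Shima's theorem \cite{sh}, the universal cover of a homogeneous Hessian manifold is affinely isomorphic to a convex domain. So $O$ is convex.

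Restrict $\psi$ to a segment, parametrized by $s\in[0,1)$, which ends on $\partial O$. By homogeneity $|\psi'''|\le C(\psi'')^{3/2}$, so $(\psi'')^{-1/2}$ is Lipschitz. It tends to $0$ as $s\to1$, because the metric $\Hess\psi$ is complete. Hence $\psi''\ge C'(1-s)^{-2}$ and $\psi\to+\infty$ along the segment. For a convex function this implies $\psi\to+\infty$ at the boundary \cite[Thm.~7.5]{ro}. In particular, a ray along which the derivative of $\psi$ is bounded above never leaves $O$.

In the semi-definite case, $\psi$ is the sum of a linear function and a function on the cover of $O/\ell$, to which the above applies.
\end{proof}

\begin{remark}\label{liou}
In (I)--(IV), the fibres over $D$ carry no non-constant bounded holomorphic function. This is clear for $\mathcal L^\times$. In $\C^m\setminus\R^m$, the complex lines $u+\C v$, with $v$ real and not parallel to $\im u$, span the tangent space at $u$, and they lift to the universal cover. The fibre in (IV) is biholomorphic to $\{\im u<|\zeta|^2\}$. A bounded holomorphic function on it is independent of $\zeta$ where $\im u<0$, hence everywhere, so it is a bounded entire function of $u$.
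\end{remark}

\section{Homogeneous LCK manifolds}

Let $M=G/H$ be a simply connected homogeneous LCK manifold with $\theta\neq0$. We take $G$ simply connected and acting almost effectively, so that $H$ is connected. Write $\theta=df$ and $F=\exp f$, with $F=1$ at the base point. Then $\Omega=F\om$ is K\"ahler, and $G$ multiplies $F$ and $\Omega$ by a character $\chi$. In the proofs we allow such data in complex dimension $1$ too.

The Lie algebra $\fh$ acts faithfully on $\fg/\fh$ and preserves a scalar product on $\fg$. In particular it contains no non-zero element acting nilpotently on $\fg$. We view invariant forms as forms on $\fg$, so $\theta$ is a character of $\fg$. The preimage $\fq\subset\fg^\C$ of the $(0,1)$-space of $\fg/\fh$ is a subalgebra. A \emph{$J$-subalgebra} is a subalgebra containing $\fh$ whose image in $\fg/\fh$ is $J$-stable.

The form $\beta=\om$ satisfies
\begin{equation}\label{closed}
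\sum_{\rm cyclic}\beta([X,Y],Z)=\sum_{\rm cyclic}\theta(X)\beta(Y,Z).
\end{equation}
We call such forms \emph{$\theta$-closed}. Examples are the \emph{$\theta$-exact} forms
\[
\delta\alpha(X,Y)=\alpha([X,Y])-\theta(X)\alpha(Y)+\theta(Y)\alpha(X),\qquad\alpha\in\fg^*.
\]
The kernel of a $\theta$-closed $(1,1)$-form $\beta$ is a $J$-subalgebra, and for $X$ in this kernel
\begin{equation}\label{conf}
\beta([X,Y],Z)+\beta(Y,[X,Z])=\theta(X)\beta(Y,Z).
\end{equation}
We set
\[
\nu=\theta\circ J,\qquad\sigma=\delta\nu=F^{-1}dd^cF.
\]
Note that $\sigma$ vanishes on any $J$-subalgebra on which $\theta$ vanishes.

By a \emph{pair} we mean two elements $E,e\in\fg$ commuting with $\fh$ such that
\[
E\equiv Je \bmod\fh,\qquad[E,e]=\lambda e,\quad\lambda\in\{0,1\},\qquad\theta(e)=0,\qquad a:=\theta(E)\ne0.
\]
Then $E-ie\in\fq$, $\nu(E)=0$, $\nu(e)=a$ and
\begin{equation}\label{sign}
\sigma(e,Je)=a(a-\lambda).
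\end{equation}
In this section, weights and numerical subscripts of subalgebras refer to $\ad E$.

\begin{lemma}\label{pair}
Let $\fl$ be a $J$-subalgebra on which $\theta\ne0$ and $\sigma$ is semi-definite. Put $\fl'=\fl\cap\ker\theta\cap\ker\nu$, and let $\fk$ be the kernel of $\sigma|_{\fl'}$. Then $\fl$ contains a pair with the following properties.
\begin{itemize}
\item[(i)] $\fk$ is a subalgebra, $\ad E$ and $\ad e$ preserve $\fk$ and $\fl'$, and on $\fl$ one has $\nu\circ\ad E=\lambda\nu$ and $\nu\circ\ad e=-\lambda\theta$.
\item[(ii)] Lemma \ref{sym} applies to $(\ad E,\ad e)$ on $\fl'/\fk$ with $c=\lambda$, and on $\fk/\fh$ with $c=a$.
\item[(iii)] Suppose that $\lambda=1$, and that $\fk=\fh$ or $a=1$. Then $\fl=\fl_0\oplus\fl_{1/2}\oplus\fl_1$, the map $\ad e:\fl_0/\fh\to\fl_1$ is bijective, and $\exp(-i\ad e)(\fq\cap\fl^\C)=\fl_0^\C\oplus P$ with $P\oplus\bar P=\fl_{1/2}^\C$.
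\end{itemize}
\end{lemma}

\begin{proof}
For $Y\in\fl'$ we have $\sigma(X,Y)=\nu([X,Y])$. So the $\sigma$-orthogonal $\fl^*$ of $\fl'$ in $\fl$ is the normalizer of $\fl'$. It is a $J$-subalgebra, and $\fk=\fl^*\cap\fl'$ is an ideal in it. Since $\sigma$ is semi-definite, $\fl^*+\fl'=\fl$, so this ideal has codimension $2$. By \eqref{closed}, the $\om$-orthogonal of $\fk$ in $\fl^*$ is a $J$-subalgebra. It contains $\fh$ as an ideal of codimension $2$.

An $\fh$-invariant complement of $\fh$ in this subalgebra commutes with $\fh$. Choose in it $e\neq0$ with $\theta(e)=0$, and $E\equiv Je$. Then $\theta(E)\ne0$ and $[E,e]=\lambda e+h$, where $h\in\fh$ commutes with $\fh$, $E$ and $e$. If $\lambda=0$, then $h=0$ by Jacobson's lemma. Otherwise we rescale $e$ and $E$ so that $\lambda=1$, and replace $e$ by $e+h$. This gives a pair.

The identities in (i) are checked on $\fl'$, $E$ and $e$. For (ii), take $\beta=\pm\nu([\cdot,\cdot])$ on $\fl'/\fk$ and use (i); take $\beta=\om$ on $\fk/\fh$ and use \eqref{closed}. For (iii), note that $\exp(-i\ad e)\fq$ is a subalgebra containing $E$, hence is graded by weights. The assertions of (iii) hold on each quotient of the filtration $\fh\subset\fk\subset\fl'\subset\fl$, and so they hold on $\fl$.
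\end{proof}

The following result allows us to apply this lemma to $\fg$ itself.

\begin{proposition}\label{semi}
The form $\sigma$ is semi-definite. If it is negative definite on $\fg/\fh$, then it is proportional to $\om$.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ is not positive semi-definite. Let $c>0$ be maximal such that $\om+c\sigma\ge0$, and let $\fl\supsetneq\fh$ be the kernel of this form. Then $\sigma$ is negative definite on $\fl/\fh$, so $\theta|_\fl\ne0$ and Lemma \ref{pair} gives a pair in $\fl$. By \eqref{sign}, $\lambda=1$ and $0<a<1$.

The weights on $\fl$ lie in $\{0,\frac12,1\}$. By \eqref{conf} and Lemma \ref{sym}, those on $\fg/\fl$ lie in $\{\frac{a-1}2,\frac a2,\frac{a+1}2\}$, hence outside $\frac12\Z$. Let $V=V_-\oplus V_\circ\oplus V_+$ be the sum of the corresponding weight spaces of $\fg$. Then $\fg=\fl\oplus V$ and $[\fl,V]\subset V$. Since $\exp(-i\ad e)\fq$ is graded, $\fq$ is the sum of its intersections with $\fl^\C$ and $V^\C$. Thus $V$ is $J$-stable modulo $\fh$.

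Now $\theta(V)=0$, because the weights on $V$ are non-zero. Therefore $\nu(V)=0$ and $\sigma(\fl,V)=0$, and the identities of Lemma \ref{pair}(i) hold on all of $\fg$. For weight vectors $x,y\in V$, it follows that $\sigma(x,y)=\nu([x,y])$ vanishes unless the weights add up to $1$. This only happens for $a=\frac12$ and, up to order, $x\in V_\circ$, $y\in V_+$. In that case $y=[e,z]$ with $z\in V_-$, and $[e,x]=0$, so
\[
\nu([x,y])=\nu([e,[x,z]])=-\theta([x,z])=0.
\]
Hence $V\subset\ker\sigma$ and $\sigma\le0$. If $\sigma$ is definite, then $V=0$ and $\om+c\sigma=0$.
\end{proof}

From now on $(E,e)$, $\lambda$, $a$, $\fg'$ and $\fk$ are those given by Lemma \ref{pair} for $\fl=\fg$.

\begin{proposition}\label{ideal}
If $a\ne\lambda$, then $\ker\sigma=\fh\oplus V$, where $V\subset\ker\theta$ is an abelian ideal of $\fg$.
\end{proposition}

\begin{proof}
By \eqref{sign} and semi-definiteness, $\ker\sigma=\fk$. Let $\fr$ be the radical of $\mathfrak m=\fk+\R E+\R e$. The semisimple algebra $\mathfrak m/\fr$ is a quotient of $\fk$. Its grading by weights is given by a hyperbolic element $x$ of weight zero. By Lemma \ref{pair}(ii), $\fk_0=\fh$ unless $\lambda=1$ and $a=-1$. If $\fk_0=\fh$, then $x$ is also elliptic, so $x=0$. In the remaining case all weights on $\fk$ are non-positive, and $x=0$ because $\tr\ad x=0$.

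Thus the non-zero weight spaces of $\mathfrak m$ lie in $\fr$, and hence in the ideal $[\mathfrak m,\fr]$. This ideal acts nilpotently in every representation of $\mathfrak m$, in particular on $\fg$. Put $V=\fk\cap[\mathfrak m,\fr]$. Then $V\cap\fh=0$. By Lemma \ref{sym}, $\fk/\fh$ is spanned by vectors of non-zero weight and their images under $\ad e$. So $\fk=\fh\oplus V$. The nilpotent Lie algebra $V$ inherits a K\"ahler structure, hence is abelian \cite{ha}.

Let $x\in V$ and let $y\in V$ represent $Jx$. Lemma \ref{sym}(i), with $Z=\ad x$, $N=-\ad y$ and $\beta=\pm\sigma$, shows that $\ad x$ is skew-Hermitian on $\fg/\fk$. Being nilpotent, it vanishes there. So $V$ lies in $\mathfrak n=\{k\in\fk:[k,\fg]\subset\fk\}$, and $\fk$ acts on $\fg/\fk$ by skew-symmetric maps.

For $k\in\mathfrak n$, the bilinear map $(Y,Y')\mapsto[[k,Y],Y']$ on $\fg/\fk$ is symmetric by the Jacobi identity, and is a skew-symmetric operator in $Y'$. Such a map is zero. Hence $\mathfrak n$ is an ideal of $\fg$. Finally, $\mathfrak n\cap\fh$ acts trivially on $\fg/\fk$, so it acts faithfully on $V$. Therefore $V$ is the nilradical of $\mathfrak n$, and is an ideal of $\fg$.
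\end{proof}

This has the following geometric meaning. Let $M_0$ be a manifold as at the beginning of this section, with K\"ahler form $\Omega_0$. Suppose that its group acts linearly on a symplectic vector space $(V,\om_V)$, multiplying $\om_V$ by $\chi$. Let $(J_p)_{p\in M_0}$ be an equivariant family of complex structures on $V$ for which $\om_V$ is a positive $(1,1)$-form, and whose $(0,1)$-spaces $P_p$ depend holomorphically on $p$. Identify $V\times M_0$ with the holomorphic vector bundle with fibres $V^\C/P_p$. Then $\om_V+\Omega_0$ is K\"ahler, and $F^{-1}(\om_V+\Omega_0)$ is homogeneous LCK. We call this a \emph{flat extension} of $M_0$. It is biholomorphic to $\C^k\times M_0$, because a fixed $\bar P_{p_0}$ is transverse to every $P_p$.

\begin{corollary}\label{flat}
If $a\neq\lambda$, then $M$ is a flat extension of a simply connected $M_0$ on which $\sigma$ is definite.
\end{corollary}

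\begin{proof}
By \eqref{closed}, the $\om$-orthogonal of $V$ is a $J$-subalgebra complementary to $V$. Let $M_0$ be its orbit through the base point. Then $M=V\times M_0$ and $\Omega=\om|_V+\Omega|_{M_0}$, and the fibres of both projections are complex submanifolds. The space $P_{gH}=\Ad(g)(\fq\cap V^\C)$ varies holomorphically, since $\fq$ normalizes $\fq\cap V^\C$.
\end{proof}

\begin{proposition}\label{vais}
If $\sigma$ is definite and $\lambda=0$, then $\sigma$ is the fundamental form of a Vaisman metric, and $M$ is biholomorphic to $\C^k\times D$ or to $\C^k\times D\times\mathcal L^\times$.
\end{proposition}

\begin{proof}
By \eqref{sign}, $\sigma$ is positive. By Lemma \ref{pair}, $\ad E$ and $\ad e$ preserve $J$, $\theta$ and $\nu$. So the $G$-invariant vector fields defined by $E$ and $e$ are holomorphic, and Killing for the metric of $\sigma$. The first is dual to a constant multiple of the closed form $\theta$, which is therefore parallel.

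The identity component $S$ of the stabilizer of $\nu$ has Lie algebra $\fh+\R E+\R e$. The form $dd^cf=\nu([\cdot,\cdot])$ makes $B=G/S$ a simply connected homogeneous K\"ahler manifold. The map $M\to B$ is a holomorphic principal bundle with group $S/H$, which is $\C$ or $\C^*$ since $\theta(E)\ne0$. By \cite{dn}, $B\simeq\C^j\times D\times\mathcal F$, where $\mathcal F$ is a flag manifold. So principal $\C$-bundles on $B$ are trivial, and $\C^*$-bundles are pulled back from $\mathcal F$.

If $\mathcal F$ is a point, then $M\simeq B\times\C$, because $M$ is simply connected. Otherwise the bundle is non-trivial, because $F$ is strictly plurisubharmonic. It then comes from a line bundle on $\mathcal F$ whose curvature is a non-zero multiple of $dd^cf$. This line bundle or its dual is negative.
\end{proof}

For $\lambda=1$ we need another class of models. Let $U$ be a real vector space, $W$ a complex vector space, and $\Psi:W\times W\to U^\C$ a Hermitian map. Let $A\subset \mathrm{GL}(U)\times \mathrm{GL}(W)$ be a connected Lie group which preserves $\Psi$ and has an open orbit $T=Ae\subset U$. The Euler field of $T$ is invariant, hence complete, so $T$ is a cone. We call
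\[
\cS(T,\Psi)=\{(u,w)\in U^\C\times W:\ t:=\im u-\Psi(w,w)\in T\}
\]
a \emph{cone domain}. It is homogeneous under the group generated by $A$ and the maps
\begin{equation}\label{heis}
(u,w)\mapsto(u+u_0+2i\Psi(w,w_0)+i\Psi(w_0,w_0),\,w+w_0),\qquad u_0\in U,\ w_0\in W.
\end{equation}

\begin{proposition}\label{cone}
Suppose that $\lambda=1$, and that $\sigma$ is definite or $a=1$. Then $M$ is equivariantly the universal cover of a cone domain with $U=\fg_1$ and $W=\fg_{1/2}$. Moreover, $F$ is a function of $t$ on the universal cover $\tilde T$, homogeneous of degree $a$, and $df_e=\nu|_U$.
\end{proposition}

\begin{proof}
We use Lemma \ref{pair}(iii). The space $P$ defines a $\fg_0$-invariant complex structure on $W$. Since $\fg_0^\C\oplus P$ is a subalgebra, $[P,P]=0$. So the bracket on $W$ is $4\im\Psi$ for some Hermitian map $\Psi$. Let $\fg$ act on $U^\C\times W$, with $\fg_0$ acting linearly and $W\oplus U$ acting by \eqref{heis}. The stabilizer in $\fg^\C$ of the origin is $\fg_0^\C\oplus P$, so that of $(ie,0)$ is $\fq$. Hence the orbit map is a holomorphic covering of the cone domain. The last assertions follow from $\theta(W\oplus U)=0$ and from $df_e([X,e])=\theta(X)=\nu([X,e])$ for $X\in\fg_0$.
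\end{proof}

For any function $\varphi$ of $t$, the form $dd^c\varphi$ at a point $(it,0)$ is the direct sum of $\Hess_t\varphi$ on $U^\C$ and of $-4\,d\varphi_t\circ\Psi$ on $W$.

\section{Cone domains}

Let $\cS=\cS(T,\Psi)$ be a cone domain, and let $K$ be the closed convex cone generated by $T$ and the vectors $\Psi(w,w)$. Put
\[
Y=K\cap(-K),\qquad W^\flat=\{w:\Psi(w,w)\in Y\}.
\]
Then $W^\flat$ is the common kernel of the semi-definite forms $\ell\circ\Psi$, for $\ell\in U^*$ non-negative on $K$. The image of $T$ in $U/Y$ is an open orbit in the interior of the cone $K/Y$, which has no lines, so it is this whole interior. Thus the linear projection to $(U/Y)^\C\times W/W^\flat$ maps $\cS$ onto a homogeneous Siegel domain $D$, which is biholomorphic to a bounded domain. We call $D$ the \emph{base} of $\cS$.

We say that $\cS$ is of \emph{convex type} if $T$ is convex and $\Psi(w,w)\in\bar T$ for all $w$. In that case $\cS=D\times Y^\C\times W^\flat$.

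\begin{lemma}\label{small}
In the situation of Proposition \ref{cone}, suppose that $a\le1$. Then $\cS$ is of convex type. If $a=1$, then $F$ is pluriharmonic.
\end{lemma}

\begin{proof}
Let first $a<1$, and let $\varepsilon=\pm1$ be the sign of $\sigma$, that is, of $a(a-1)$. Then $\varepsilon\Hess F>0$ and $\varepsilon\,df(\Psi(w,w))<0$ for $w\ne0$. Since $\Hess_tf(t,\cdot)=-df_t$ and $-\varepsilon a>0$, we also have $\varepsilon\Hess f>0$. Now apply Lemma \ref{bar} to $\varepsilon f$.

Let $a=1$. By \eqref{closed}, $\ad E$ multiplies $\om|_U$ by $1$, whereas $\Lambda^2U$ has weight $2$. So $\om|_U=0$, and on the tube $\{w=0\}$ we have $\Omega=dd^c\varphi$ for some function $\varphi$ on $\tilde T$. The metric $\gamma=\Hess\varphi$ is multiplied by $\chi$ under the group. Hence $\gamma_t(t,t)=cF(t)$ with $c>0$.

The function $\ell=d\varphi_t(t)-\varphi$ satisfies $d\ell_t=\gamma_t(t,\cdot)$. So $\ell(rt)=\ell(t)+c(r-1)F(t)$, and
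\[
r\,d\ell_{re}=d\ell_e+c(r-1)\,dF_e .
\]
On the other hand, $d\ell_{re}=r\gamma_e(e,r^{-E}\,\cdot)$ grows at most like a power of $|\log r|$. Letting $r\to0$ gives $d\ell=c\,dF$ at $e$, hence everywhere. Integrating along rays and then differentiating, we get
\begin{equation}\label{log}
d\varphi_{rt}=d\varphi_t+c\log r\;dF_t,\qquad r\gamma_{rt}=\gamma_t+c\log r\,\Hess_tF.
\end{equation}
As $\gamma$ is positive, $\Hess F=0$. So $F(t)=\nu(t)$.

The closed form $\Omega-dd^c(\varphi(t))$ is invariant under \eqref{heis} and vanishes on the tube. Evaluate it on two vector fields induced by elements of $W$. Their bracket is tangent to the tube, so the result is constant along the tube. Hence at $(it,0)$ the metric on $W$ is a constant Hermitian form minus $4\,d\varphi_t\circ\Psi$. In particular $d\varphi(\Psi(w,w))$ is bounded above on $\tilde T$. By \eqref{log}, $\nu\circ\Psi=0$, so $F=\im\nu(u)$ is pluriharmonic. Finally, apply Lemma \ref{bar} to $\varphi$ on the slice $T\cap\{\nu=1\}$.
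\end{proof}

It remains to study the case $a>1$, which we do independently of $M$. Let $\fa$ be the Lie algebra of $A$. Let $f$ be a function on $\tilde T$ such that $df_t(Xt)$ is a constant $\theta(X)$ for each $X\in\fa$. Then $\theta$ is a character of $\fa$. With $\nu=df_e$ and $b=\Hess_ef$ we have
\[
\theta(X)=\nu(Xe),\qquad b(Xe,v)=-\nu(Xv),\qquad b(e,\cdot)=-\nu.
\]
For the rest of this section we assume
\begin{equation}\label{hyp}
b+\nu^2>0,\qquad\nu(\Psi(w,w))<0\ \text{ for }w\ne0,\qquad a=\nu(e)>1.
\end{equation}
The first two conditions say that $F=\exp f$ is strictly plurisubharmonic. The form $b$ is positive on $\ker\nu$ and $b(e,e)=-a$, so $b$ is Lorentzian. The stabilizer $\fh\subset\fa$ of $e$ preserves $b+\nu^2$ and $\nu\circ\Psi$, so it consists of skew-symmetric operators. Since $b$ is non-degenerate, $\nu$ does not vanish on any non-zero invariant subspace.

\begin{lemma}\label{rec}
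Let $U'\ne0$ be an invariant subspace of $U$. Let $L\subset A$ be the connected subgroup with Lie algebra $\{X:Xe\in U'\}$. Suppose that the open subset $\Sigma=Le$ of $e+U'$ is convex, and that $f\to+\infty$ at its boundary. Then the cone $R\subset U'$ of recession directions of the sublevel sets of $F|_\Sigma$ contains no line and is $A$-invariant.
\end{lemma}

\begin{proof}
The sublevel sets of $F|_\Sigma$ are closed and convex, and have the same recession cone \cite[Thm.~8.7]{ro}. It contains no line, because $F$ is strictly convex. Also $\inf_\Sigma F=0$, since $\theta$ is non-trivial on $L$.

Take a small closed ball $B\subset U/U'$ around the class of $e$. Choose $g_x\in A$, depending smoothly on $x\in B$ and equal to $1$ at the center, such that $g_xe$ has class $x$. On $\bigcup_{x\in B}g_x\Sigma$ the function $F$ has a single-valued branch. Its sublevel set $\{F\le1\}$ is closed in $U$, connected and locally convex. By Tietze's theorem \cite{va}, it is convex. A closed convex set has the same recession directions at all its points, so $g_xR=R$ for every $x$. The $g_x$ and $L$ generate $A$.
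\end{proof}

The hypothesis holds whenever $b|_{U'}>0$, by Lemma \ref{bar}. If moreover $\Sigma$ is a translate of a cone $C$ on which $F$ is homogeneous of negative degree, then $R=\bar C$.

Now fix a minimal non-zero invariant subspace $U'$. For an $\fh$-invariant vector $e'\in U'$, choose $E'\in\fa$ commuting with $\fh$ such that $E'e=e'$, and put $\nu'=\nu\circ E'=-b(e',\cdot)$. Then $\nu'(Xe)=\nu(Xe')$ for all $X\in\fa$. Commuting $E'$ with $X$ gives
\begin{align}
b(E'e',Xe)&=\nu'([E',X]e)-\nu'(Xe'),\label{id1}\\
\nu'(E'Xe)&=2\nu'(Xe')-\nu(XE'e').\label{id2}
\end{align}
Note also that $[E',X]e\in U'$ whenever $Xe\in U'$.

\begin{lemma}\label{null}
If $b|_{U'}$ is degenerate, then $\cS$ is of convex type. Moreover, some $E'\in\fa$ with $\theta(E')=1$ has only the weight zero on $U$ and $W$.
\end{lemma}

\begin{proof}
The kernel of $b|_{U'}$ is a line, spanned by a vector $e'$ with $\nu(e')=1$. Then $\nu'(U')=0$. By \eqref{id1}, $E'e'\in\R e'$. Since $\nu(E'e')=\nu'(e')=0$, we get $E'e'=0$, and \eqref{id2} gives $\nu'\circ E'=0$.

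Consider the positive forms $\theta(X)\theta(X')-\nu(XX'e)$ on $\fa/\fh$ and $-\nu\circ\Psi$ on $W$. Pulling them back by $\exp(sE')$ replaces $\nu$ by $\nu+s\nu'$ and $e$ by $e-se'$. The results are affine in $s$ and positive for all $s\in\R$, hence constant. So $\nu'\circ\Psi=0$, and $E'$ has weight zero on $\fa$, on $U=\fa e$ and on $W$.

Let $n$ be the nilpotent part of $E'$. Since $\ad E'$ is semisimple on $\fa/\fh$, the map $\ad n$ sends $\fa$ into $\fh$, and it kills $\fh$. By Jacobson's lemma, $n$ commutes with $\fa$. From $ne=e'$ and $ne'=0$ we get $nU=U'$ and $nU'=0$. Furthermore $\exp(sn)$ preserves $T$, and $f(t+snt)=f(t)+s$.

Thus $L$ fixes $e'$, and $\Sigma+\R e'=\Sigma$. Lemmas \ref{bar} and \ref{rec} show that $R$ is invariant. It contains $-e'$, hence the open subset $-Ae'=-nT$ of $U'$. So $-e'$ is interior to $R$. It follows that $\Sigma=e+U'$, and that $L$ preserves a Euclidean norm on $U'$. The gradient of the entire convex function $f|_\Sigma$ then has constant norm. Its image has convex closure \cite[\S 23]{ro}, so it is a point. Hence $b|_{U'}=0$ and $U'=\R e'$.

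Now $n=\nu'\otimes e'$ on $U$, so $A$ preserves the ray of $\nu'$, and $\nu'>0$ on $T$. On the slice $T\cap\{\nu'=1\}$, the Hessian of $f$ is positive semi-definite with kernel $\R e'$. The vectors $\Psi(w,w)$ are tangent to this slice, and $df(\Psi(w,w))\le0$. Lemma \ref{bar} finishes the proof.
\end{proof}

Suppose from now on that $b|_{U'}$ is non-degenerate. Let $e'$ be the $b$-orthogonal projection of $e$ to $U'$, so that $\nu'=\nu$ on $U'$. Put
\[
e''=e-e',\qquad\nu''=\nu-\nu',\qquad a'=\theta(E')=\nu(e')=-b(e',e').
\]
If $b|_{U'}>0$, then $a'<0$. Otherwise $a'>0$, because $b$ is positive on $U'\cap\ker\nu$, which is the orthogonal of $e'$ in $U'$. In that case $(b+\nu^2)(e',e')>0$ gives $a'>1$. In the rest of this section, weights refer to $E'$.

\begin{lemma}\label{two}
One has $E'e'=e'$, $E'e''=0$, $\nu'\circ E'=\nu'$, and
\[
\fa=\fa_0\oplus\fa_{1/2},\qquad U=U'\oplus U_{1/2}\oplus U_0,\qquad W=W_{1/2}\oplus W_0,
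\]
where $U'$ has weight $1$. The map $X\mapsto Xe''$ is an isomorphism from $\fa_{1/2}$ to $U_{1/2}$.
\end{lemma}

\begin{proof}
If $Xe\in U'$, then $\nu'([E',X]e)=\theta([E',X])=0$. So \eqref{id1} reads $b(E'e',Xe)=b(e',Xe)$, and $E'e'=e'$. Then \eqref{id2} gives $\nu'\circ E'=\nu'$.

Pull back the two positive forms of the previous proof by $r^{E'}$. This replaces $\nu$ by $\nu''+r\nu'$ and $e$ by $e''+r^{-1}e'$. Since $\nu''(U')=0$, the results are affine in $r$. So the weights on $\fa/\fh$ and on $W$ are $0$ or $\frac12$.

The image of $\fa$ in $\mathfrak{gl}(U')$ is irreducible, hence reductive. Its weights are non-negative and add up to zero, so they all vanish. The weight spaces in $U'$ are therefore invariant, and $U'$ has weight $1$. The remaining assertions follow from $U=\fa e$.
\end{proof}

Let $A_0$ be the connected group with Lie algebra $\fa_0$. Then $T'=A_0e$ is open in $U'\oplus U_0$, and $T=\exp(\fa_{1/2})T'$. Moreover $T\cap(U'\oplus U_0)=T'$. For non-zero $X\in\fa_{1/2}$ and $w\in W_{1/2}$, and for $t\in T'$, the vectors $X^2t$ and $\Psi(w,w)$ lie in $U'$, and
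\begin{equation}\label{neg}
df_t(X^2t)=-\Hess_tf(Xt,Xt)<0,\qquad df_t(\Psi(w,w))<0.
\end{equation}
Here $X^2t$ depends only on the $U_0$-component of $t$.

\begin{lemma}\label{sphere}
Suppose that $a'>1$. Then $C_0=A_0e''$ is a convex cone without lines, and $\cS(C_0,\Psi|_{W_0})$ is a Siegel domain or a point. One has $a'\ge a$, with equality only if $U_0=0$. If $\dim U'\ge2$, then the stabilizer of $e''$ in $A_0$ acts on $U'\setminus\{0\}$ transitively and by similarities.
\end{lemma}

\begin{proof}
If $U_0=0$, then $a'=a$ and $W_0=0$. Otherwise $b$ is positive on $U_0$, which is orthogonal to the timelike vector $e'$. So $a-a'=-b(e'',e'')<0$. Apply Lemmas \ref{bar} and \ref{rec} to the $A_0$-invariant subspace $U_0$ of $U'\oplus U_0$. The slice through $e$ is $e'+C_0$, where $C_0$ is an $A_0$-invariant convex cone without lines. Also $\Psi(w,w)\in\bar C_0\setminus\{0\}$ for non-zero $w\in W_0$. This proves the first two assertions.

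The stabilizer of $e''$ in $A_0$ is connected. Let $\fl$ be the image of its Lie algebra in $\mathfrak{gl}(U')$, and let $T_1\subset U'$ be its open orbit through $e'$. The character $\theta$ descends to $\fl$.

The image of $\fa_0$ in $\mathfrak{gl}(U')$ is irreducible. So it is the sum of a semisimple algebra and of real or complex scalars. Write the semisimple part as $\fs\oplus\fs'$, where $\fs\subset\fl$ is the semisimple part of the image of the ideal acting trivially on $U_0$. The stabilizer of $e''$ acts on $U_0$ through a relatively compact group, so the projection of $\fl$ to $\fs'$ is compactly embedded. We can therefore choose a scalar product on $U'$ such that
\[
\fl\subset\R\,\mathrm{id}\oplus\mathfrak c\oplus\fp .
\]
Here $\fp$ is the symmetric part of a Cartan decomposition of $\fs$, and $\mathfrak c$ is an algebra of skew-symmetric operators normalizing $\fp$. It suffices to show that $\fp=0$, since an open orbit of a group of linear similarities is all of $U'\setminus\{0\}$.

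Let $S$ be the connected group of $\fs$. We first show that the closure of $Se'$ lies in $T_1$. Equip $\fl$ with the norm $(\tr XX^*)^{1/2}$. For $t\in U'$ let $j(t)=\det(\rho_t\rho_t^*)^{1/2}$, where $\rho_t:\fl\to U'$ is the map $X\mapsto Xt$. Let $(h_i)$ be an orthonormal basis of $\ker\rho_{e'}$. As $S$ preserves volumes on $\fl$ and on $U'$,
\[
j(ge')=j(e')\,|\Ad(g)h_1\wedge\dots\wedge\Ad(g)h_d|,\qquad g\in S.
\]
The form $-\tr X^2$ is $\Ad$-invariant, positive on $\ker\rho_{e'}$, and at most $\tr XX^*$. So $j$ has a positive lower bound on $Se'$. Each point in the closure of $Se'$ thus has an open orbit, which must be $T_1$.

Choose $t$ of minimal norm in this closure. Then $\fp t\perp t$. Also $\fp t\perp\mathfrak ct$, because $2\langle Xt,Zt\rangle=\langle[X,Z]t,t\rangle$ for $X\in\fp$ and $Z\in\mathfrak c$. Let $\mu$ be the restriction of $df_{t+e''}$ to $U'$. It vanishes on $\fp t$, since $\theta(\fs)=0$, and $\mu(t)=a'>0$. As $U'=\R t+\mathfrak ct+\fp t$, we get $\mu=\langle ct+Zt,\cdot\rangle$ with $c>0$ and $Z\in\mathfrak c$.

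For an orthonormal basis $(X_i)$ of $\fp$, the symmetric operator $\sum X_i^2$ commutes with $Z$. Hence
\[
\sum\mu(X_i^2t)=c\sum|X_it|^2\geq0 .
\]
But $X_it\neq0$, since stabilizers have imaginary eigenvalues. So $\mu(X_i^2t)=-\Hess f(X_it,X_it)<0$ for each $i$. Therefore $\fp=0$.
\end{proof}

\begin{proposition}\label{large}
Assume \eqref{hyp}. As a space over its base $D$, the domain $\cS$ is isomorphic to $D\times\C^k$, to $D\times(\C^m\setminus\R^m)$ with $m\geq 2$, or to a domain of type {\rm(IV)}.
\end{proposition}

\begin{proof}
We use induction on $\dim U$. By Lemma \ref{null} we may assume that $b|_{U'}$ is non-degenerate.

\emph{Case $a'>1$.} The linear projection to $U_0^\C\times W_0$ maps $\cS$ onto the Siegel domain $D_0=\cS(C_0,\Psi|_{W_0})$.

If $\dim U'\ge2$, then $T'=(U'\setminus\{0\})\times C_0$ by Lemma \ref{sphere}. Along the slice through $e$, the covectors $df|_{U'}$ point in all directions. So \eqref{neg} forces $\fa_{1/2}=0$ and $W_{1/2}=0$. Hence $\cS=D_0\times(U'^{\,\C}\setminus U')$.

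If $U'=\R e'$, identify it with $\R$, so that $T'=\R_+\times C_0$. Write $u=(u',u_{1/2},u_0)$ and $w=(w_{1/2},w_0)$, and put $p=(u_0,w_0)$ and $\zeta=(u_{1/2},w_{1/2})$. Then $\cS$ is given by $p\in D_0$ and $\im u'+\psi_p(\zeta)>0$, where
\[
\psi_p(\zeta)=-\Psi(w_{1/2},w_{1/2})-\tfrac12X^2t_0.
\]
Here $t_0=\im u_0-\Psi(w_0,w_0)$, and $X\in\fa_{1/2}$ is determined by $Xt_0=\im u_{1/2}-2\re\Psi(w_{1/2},w_0)$. By \eqref{neg}, $\psi_p$ is a non-negative quadratic form with totally real kernel $\{w_{1/2}=0,\ \im u_{1/2}=0\}$. So its Hermitian part is positive definite. Thus $\cS$ is of type (IV), with last coordinate $-u'$, unless $U_{1/2}=W_{1/2}=0$. In the latter case $\cS$ is of convex type.

In both non-convex cases $D_0$ is the base of $\cS$, by Remark \ref{liou}.

\emph{Case $a'<0$.} The group $L$ of Lemma \ref{rec} fixes $e''$. So $\Sigma=e''+C$, where $C\subset U'$ is an $A$-invariant convex cone without lines. Hence $T'=C\times T_0$, and the stabilizer of $e'$ in $A_0$ is connected and transitive on $T_0$. The cone domain $\cS_0=\cS(T_0,\Psi|_{W_0})$, with the function $f(e'+\cdot)$, satisfies \eqref{hyp} with degree $a-a'>1$. Let $K_0$, $Y_0$, $W_0^\flat$ and $D_0$ be the objects attached to it.

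By \eqref{neg} and Lemma \ref{bar}, the vectors $X^2t$ and $\Psi(w,w)$ in \eqref{neg} lie in $\bar C\setminus\{0\}$. So the $U'$-component of every element of $K$ lies in $\bar C$, and $Y\cap U'=0$. The spaces $Y$ and $W^\flat$ are invariant, hence graded. If $X\in\fa_{1/2}$ and $Xe''\in Y$, then $X^2e''\in Y\cap U'$, so $X=0$. Likewise $W^\flat\cap W_{1/2}=0$. Thus $Y\subset U_0$ and $W^\flat\subset W_0$. Since $K$ contains $K_0$ and projects into $K_0$, we get $Y=Y_0$ and $W^\flat=W_0^\flat$.

The equivariant projection $\cS\to\cS_0$ therefore maps the fibre of $\cS\to D$ through $(ie,0)$ isomorphically onto a fibre of $\cS_0\to D_0$. By homogeneity, $\cS$ is the pull-back of $\cS_0$ under $D\to D_0$. The induction hypothesis applies to $\cS_0$, and each of the three forms is preserved by pull-back.
\end{proof}

\section{The structure theorems}

We return to $M=G/H$. It remains to compare $\om$ with $\sigma$.

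\begin{proposition}\label{rigid}
Suppose that $\sigma$ is definite and not proportional to $\om$. Then $\sigma>0$, and one of the following holds:
\begin{itemize}
\item[(E1)] $\fg\simeq\R\oplus\mathfrak{su}(k,1)$ and $\fh\simeq\mathfrak u(k-1)$, $k\ge1$;
\item[(E2)] $M$ is the universal cover of $\C^m\setminus\R^m$, $m\geq2$, and $a=2$;
\item[(E3)] $M\simeq\{\im u<|\zeta|^2\}\subset\C^{m+1}$, $m\geq1$, and $a=\frac32$.
\end{itemize}
\end{proposition}

\begin{proof}
Positivity follows from Proposition \ref{semi}.

\emph{Suppose that $\om$ is not $\theta$-exact.} By Cartan's formula, $E$ acts trivially on the cohomology of $\fg$ twisted by $\theta$. So $\om$ differs by a $\theta$-exact form from its component $\kappa$ on pairs of vectors whose weights under $\ad E$ add up to $a$. This component is $\theta$-closed and non-zero. By Lemma \ref{pair} and \eqref{sign}, we must have $\lambda=1$, and either $a=2$ and $\kappa\in\Lambda^2U^*$, or $a=\frac32$ and $\kappa\in U^*\otimes W^*$.

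By \eqref{closed}, each $X\in\fa$ multiplies $\kappa$ by $\theta(X)$. Hence $\theta(E')$ is a weight of $E'$ on $\Lambda^2U$, respectively on $U\otimes W$. This excludes the situation of Lemma \ref{null}, and Lemma \ref{two} gives $0\le a'\le a$. By Lemma \ref{sphere}, $U_0=0$, and so $U=U'$. If $a=2$, then $\dim U\ge2$. If $a=\frac32$, then $W\ne0$. The proof of Proposition \ref{large} gives (E2) and (E3) respectively.

\emph{Suppose that $\om$ is $\theta$-exact.} Let $c>0$ be maximal such that $\om-c\sigma\ge0$. Write this non-zero form as $\delta\alpha$, and let $\fl$ be its kernel. For the rest of the proof, $(E,e)$ is the pair given by Lemma \ref{pair} for $\fl$, and weights refer to this $E$.

Adding a multiple of $\theta$ to $\alpha$, we may assume $\alpha(E)=0$. Then $\alpha\circ\ad E=a\alpha$, so $a$ is a weight of $\fg$. If $\lambda=0$, the only weights are $0$ and $\frac a2$. So $\lambda=1$, and $a\notin[0,1]$ by \eqref{sign}. Comparing $a$ with $0,\frac12,1,\frac a2,\frac{a\pm1}2$, we find $a=-1$. Thus $\alpha$ is supported on $\fg_{-1}$, and $\fg_1=\fl_1$. In particular,
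\begin{equation}\label{alpha}
\alpha(\fl)=0,\qquad\alpha\circ\ad X=\theta(X)\alpha\quad\text{for }X\in\fl.
\end{equation}

By Lemma \ref{sym}, $\alpha([x,[e,x]])>0$ for non-zero $x\in\fg_{-1}$. So if an ideal meets $\fg_{-1}$ non-trivially, its derived ideal does too. Hence $\alpha$ vanishes on the radical $\fr$ of $\fg$, and $[\fg,\fr]\subset\fl$.

Assume that $[\fg,\fr]\neq0$, and choose in it a non-zero abelian ideal $\mathfrak u$ of $\fg$. Then $\fh+\mathfrak u+J\mathfrak u=\fg\cap(\fq+\mathfrak u^\C)$ is a $J$-subalgebra of $\fl$, in which $\mathfrak u$ is $\sigma$-Lagrangian modulo $\fh$. Let $(E_1,e_1)$ be its pair. On this subalgebra $\sigma(e_1,\cdot)$ is a multiple of $\theta$, so it vanishes on $\mathfrak u$. Thus $e_1\in\mathfrak u+\fh$, and $\ad e_1$ is skew-symmetric on $\fg/\fl$. By Lemma \ref{sym}, the only weight of $\ad E_1$ on $\fg/\fl$ is then $\theta(E_1)/2$. This contradicts \eqref{alpha}. So $\fg$ is reductive.

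Under the Killing form, $\alpha$ corresponds to some $v\in\fg_1\setminus\{0\}$, and $[X,v]=-\theta(X)v$ for $X\in\fl$. By Lemma \ref{pair}(i), $v+\nu(v)e$ lies in the kernel of $\nu([\cdot,\cdot])$ on $\fl$, which is $\fh$. Hence $v\in\R e$. By Lemma \ref{pair}(iii), $\fg_1=[\fl_0,e]=\R e$ and $\fl_0=\fh+\R E$. Consequently $\dim\fg_{-1}=1$ and $\dim\fg_0=\dim\fh+2$.

A central element in $\ker\theta$ lies in $\fl_0\cap\ker\theta=\fh$, so it is zero. Thus $\fg=\R\oplus[\fg,\fg]$, and the centralizer in $[\fg,\fg]$ of the grading element $x$ is $\fh\oplus\R x$. So $[\fg,\fg]$ has real rank $1$. It has no compact factor, since such a factor would lie in $\fh$. Its highest restricted root has multiplicity $1$. This is (E1).
\end{proof}

We can now prove the two main results.

\begin{theorem}\label{metric}
Let $M$ be a simply connected homogeneous LCK manifold with Lee form $\theta=d\log F\neq0$. Either $F$ is pluriharmonic and $M$ is a cone domain of convex type, or $M$ is a flat extension of a homogeneous manifold $M_0$, possibly of complex dimension $1$, which is one of the following:
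\begin{itemize}
\item[(a)] a Vaisman manifold;
\item[(b)] the universal cover of a cone domain, with K\"ahler form a constant multiple of $dd^cF$, where $F$ is a relatively invariant function of $t$, homogeneous of degree $a\neq0,1$;
\item[(c)] a manifold of type {\rm(E1)}, {\rm(E2)} or {\rm(E3)}, on which $dd^cF>0$.
\end{itemize}
\end{theorem}

\begin{proof}
If $a=\lambda$, then both equal $1$, and Proposition \ref{cone} and Lemma \ref{small} give the first alternative. Otherwise let $M_0$ be given by Corollary \ref{flat}, and divide its Lie algebra by the ideal acting trivially. By Proposition \ref{rigid}, either (c) holds or $\om$ is proportional to $\sigma$ on $M_0$. In the latter case, Propositions \ref{vais} and \ref{cone} give (a) or (b).
\end{proof}

\begin{theorem}\label{complex}
A simply connected homogeneous LCK manifold with $\theta\neq0$ is biholomorphic to the product of some $\C^k$ with a manifold of type {\rm(I)}, {\rm(II)}, {\rm(III)} or {\rm(IV)}. The projection to $D$ is equivariant under all biholomorphisms.

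Conversely, every such product of dimension at least $2$, with $\psi_p=|\zeta|^2$ in type {\rm(IV)}, carries a homogeneous LCK metric with $\theta\ne0$.
\end{theorem}

\begin{proof}
Flat extensions are biholomorphic to products with $\C^k$. So by Corollary \ref{flat} we may assume that $\sigma$ is definite or $a=\lambda=1$. If $\lambda=0$, apply Proposition \ref{vais}. If $\lambda=1$, apply Proposition \ref{cone}, followed by Lemma \ref{small} or Proposition \ref{large}. By Remark \ref{liou}, the fibres over $D$ are the common level sets of the bounded holomorphic functions. This gives the equivariance.

For the converse, consider the functions
\begin{gather*}
\exp(\im u)\ \text{ on }\C,\qquad|v|^2\ \text{ on }\mathcal L^\times,\qquad|\im u|^2\ \text{ on }\C^m\setminus\R^m,\\
(|\zeta|^2-\im u)^2\ \text{ on }\{\im u<|\zeta|^2\}.
\end{gather*}
Each is strictly plurisubharmonic, and is multiplied by constants under a transitive group of biholomorphisms. The same holds for the Bergman kernel $\mathcal K$ of $D$, realized as an affinely homogeneous Siegel domain \cite{gpv}. Since $dd^c\log\mathcal K>0$, it also holds for the product of any of the four functions with $\mathcal K^\varepsilon$, for small $\varepsilon>0$. For every such function $F$, the form $F^{-1}dd^cF$ is homogeneous LCK. A factor $\C^k$ is added as a flat extension on which the group acts by $\chi^{1/2}$.
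\end{proof}

\begin{corollary}
A simply connected non-K\"ahler homogeneous LCK manifold is diffeomorphic to a Euclidean space, or to the product of a Euclidean space with a sphere or with a compact homogeneous Sasakian manifold. \qed
\end{corollary}

\begin{corollary}
A non-K\"ahler homogeneous LCK manifold of an effective reductive group is Vaisman, unless $(\fg,\fh)\simeq(\R\oplus\mathfrak{su}(k,1),\mathfrak u(k-1))$.
\end{corollary}

\begin{proof}
Abelian ideals of $\fg$ are central, so they have weight zero. Hence $V=0$ in Proposition \ref{ideal}, and the situation of Proposition \ref{cone} does not occur. Only (a) and (E1) remain in Theorem \ref{metric}.
\end{proof}

For compact $G$ this recovers the theorem of \cite{gmo,hk}.

We end by noting that all three exceptions occur. For (E1), take the tangent bundle of complex hyperbolic $k$-space minus the zero section, with the group $\mathrm{SU}(k,1)\times\R_+$. The canonical symplectic form $\Omega_{\rm can}$ of the cotangent bundle, transported by the metric, has type $(1,1)$; for $k=1$ this is the neutral K\"ahler form of \cite{gk}. For small $\varepsilon\ne0$, the form $|v|^{-1}(dd^c|v|+\varepsilon\Omega_{\rm can})$ is homogeneous LCK and not Vaisman. The case $k=1$ goes back to \cite{achk}. For (E2), take the flat K\"ahler metric on $\C^{2k}\setminus\{(z,\bar z/2):z\in\C^k\}$. For (E3), take the tube over $\{y<x^2/2\}$ with the K\"ahler potential $(x^2/2-y)^{3/2}+\varepsilon(xy-x^3/3)$, whose graph is one of the affinely homogeneous surfaces of \cite{dkr}.

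\end{document}
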